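\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\lea}{\lessapprox}
\newcommand{\SII}{S_{I\!I}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Almost primes of the form $\fl{p^c}$]
{Almost primes of the form $\fl{p^c}$\\ via the double large sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

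\begin{abstract}
Banks, Guo and Shparlinski showed that $\fl{p^c}$ has at most $R(c)$ prime
factors for $\gg x/\log^2x$ primes $p\le x$, with explicit values of $R(c)$
for $1<c\le1.2273$ and for $c\ge\frac{11}5$. We give a short proof, based on
Vaughan's identity and the double large sieve, which recovers or improves
all of their values and gives an explicit $R(c)$ for every $c>1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A positive integer $a$ is called an \emph{$R$-almost prime} if
$\Omega(a)\le R$, where $\Omega$ counts prime factors with multiplicity.
Banks, Guo and Shparlinski~\cite{BGS} studied the estimate
\begin{equation}
\label{eq:goal}
\bigl|\{\text{prime }p\le x:\Omega(\fl{p^c})\le R\}\bigr|
\gg\frac{x}{\log^2x}\qquad(x\to\infty)
\end{equation}
for fixed $c>1$. Their first theorem gives~\eqref{eq:goal} for
$8\le R\le19$ and $c\le c_R$, with $c_R$ as in Table~\ref{tab:cR} below.
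Their second gives it with some $R\le16c^3+179c^2$ if
$\frac{11}5\le c<3$, and with some $R\le16c^3+88c^2$ if $c\ge3$.

For small $c$, their proof splits a sum over primes into three ranges. Each
range needs its own theorem on multilinear exponential sums (due to Baker,
to Wu, and to Robert and Sargos), and the outcome is fed into the weighted
sieve of Greaves. For large $c$ they use a second decomposition, Weyl
differencing, a derivative test of varying order drawn from Vinogradov's
mean value theorem, and an optimization over the lengths of the sums.

Later work has concentrated on $c$ very close to one. Xue, Li and
Zhang~\cite{XLZ} reach $R=7$ for $c<1/0.989$, using the Robert--Sargos
theorem and Chen's switching principle, and Li~\cite{Li} builds on this to
reach $R=5$ for $c<1/0.9985$. Our purpose is a simpler proof of the two
theorems of~\cite{BGS} in their full ranges.

\subsection{Main results}
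We begin with small values of $c$.

\begin{theorem}
\label{thm:small}
The bound~\eqref{eq:goal} holds for every fixed $c\in(1,\frac43)$ and every
integer
$$
R>\frac{20c}{7-4c}+\frac13.
$$
\end{theorem}

The condition on $R$ can be written as $c<c_R^*=(21R-7)/(12R+56)$.
Table~\ref{tab:cR} shows that it is met by all twelve pairs of~\cite{BGS}.

\begin{table}[H]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$R$ & $8$ & $9$ & $10$ & $11$ & $12$ & $13,\ldots,19$\\
\hline
$c_R$ & $1.0521$ & $1.1056$ & $1.1308$ & $1.1494$ & $1.1649$ & $\le1.2273$\\
$c_R^*$ & $1.0592$ & $1.1097$ & $1.1534$ & $1.1914$ & $1.2250$ & $\ge1.2547$\\
\hline
\end{tabular}
\caption{The numbers $c_R$ of~\cite{BGS}, and $c_R^*$ rounded down}
\label{tab:cR}
\end{table}

The next result covers all other values of $c$ and contains the second
theorem of~\cite{BGS}.

\begin{theorem}
\label{thm:large}
For every fixed $c\ge\frac43$, the bound~\eqref{eq:goal} holds with some
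positive integer $R\le16c^3+31c^2$.
\end{theorem}

Both proofs use the same decomposition (Vaughan's identity) and the same
analytic tool (the double large sieve). For small $c$, the point is to
average the sums $\sum\Lambda(n)\e(hn^c/d)$ over $h$ as well as $d$; the
variable $h$ is treated trivially in~\cite{BGS}. One Type~II estimate then
covers the whole range in Vaughan's identity, and its two spacing problems
are settled by the fact that distinct fractions cannot be too close.
No theorem on multilinear sums with monomials is needed. For large $c$ we
apply Vinogradov's mean value theorem directly to the bilinear sums, with
one fixed degree, and treat Types~I and~II together. Here we benefit from
the sharp form of that theorem, which appeared after~\cite{BGS} was written.

Several ideas are borrowed. The use of a symmetric Weyl shift before the
double large sieve is due to Fouvry and Iwaniec~\cite{FoIw}, and
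Lemma~\ref{lem:spacing} is their Lemma~1 with an extra parameter. Our
localization of the spacing problem is in the spirit of Sargos and
Wu~\cite{SaWu}. The average over both $h$ and $d$, and the count $\cN_1$
below, already occur in~\cite[Lemma~2.4 and \S4]{XLZ}. There they lead to
the level of distribution $x^{(140-99c)/270-\eps}$, whereas ours is
$x^{(7-4c)/20-\eps}$, which is larger for $c>\frac{91}{90}$. The sieve
weights are those of Richert~\cite{Ri}, and Lemma~\ref{lem:aux} is a form
of Vinogradov's classical argument (compare
Heath-Brown~\cite[Lemma~1]{HB}).

\begin{remark}
The sifted numbers have size $x^c$, so the sieve used in~\cite{BGS} needs a
level of distribution above $x^{c/R}$. In \S2.1 of the arXiv version of that
paper the levels considered lie below $x^{1/R}$, and a factor $c$ seems to
be missing. We use no result from~\cite{BGS}, so Theorem~\ref{thm:small}
independently confirms its table.
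\end{remark}

\subsection{Notation}
We put $\e(t)=\exp(2\pi it)$ and $\cL=\log x$, where $x$ is always large.
The distance from $t$ to the nearest integer is $\|t\|$, and $m\sim M$
stands for $M<m\le2M$. We reserve $p$ for primes, and $\mu$ and $\Lambda$
for the functions of M\"obius and von Mangoldt. Implied constants can depend
on $c$ and on other fixed parameters. We write $A\lea B$ if
$A\ll_\eps x^\eps B$ for every $\eps>0$.

\section{Proof of Theorem~\ref{thm:small}}

\subsection{Preliminaries}
We recall three standard tools. The first is the double large sieve of
Bombieri and Iwaniec~\cite[Lemma~2.4]{BoIw}.

\begin{lemma}
\label{lem:dls}
Let $\mathbf x$ and $\mathbf y$ run over two finite families of points in
$\R^k$ (repetitions allowed) with $|x_j|\le X_j$ and $|y_j|\le Y_j$, where
$X_j,Y_j>0$. If $|a(\mathbf x)|\le1$ and $|b(\mathbf y)|\le1$, then
$$
\Bigl|\sum_{\mathbf x,\mathbf y}a(\mathbf x)b(\mathbf y)
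\e(\mathbf x\cdot\mathbf y)\Bigr|^2
\ll_k\cN\cN'\prod_{j=1}^k(1+X_jY_j).
$$
Here $\cN$ counts the pairs $(\mathbf x,\mathbf x')$ with
$|x_j-x_j'|\le1/Y_j$ for all $j$, and $\cN'$ counts the pairs
$(\mathbf y,\mathbf y')$ with $|y_j-y_j'|\le1/X_j$ for all $j$.
\end{lemma}

The second is the linear sieve~\cite[Theorem~11.13 and \S12.1]{FrIw}. We
state it with Mertens' formula and the values $f(4)=\frac12e^\gamma\log3$
and $F(3)=\frac23e^\gamma$ inserted. For bounded $\Delta$ the statement is
trivial.

\begin{lemma}
\label{lem:sieve}
Let $(w_a)_{a\in\N}$ be nonnegative weights of finite support, let $X>0$,
and put $r_d=\sum_{d\mid a}w_a-X/d$. Let $S(z)$ be the total weight of the
integers with no prime factor below $z$. For $\Delta>1$ we have
\begin{align*}
S(z)&\ge\bigl(2\log3-\kappa(\Delta)\bigr)\frac X{\log\Delta}
-\sum_{d\le\Delta}|r_d|&&(z=\Delta^{1/4}),\\
S(z)&\le\bigl(2+\kappa(\Delta)\bigr)\frac X{\log\Delta}
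+\sum_{d\le\Delta}|r_d|&&(z\ge\Delta^{1/3}),
\end{align*}
where $\kappa$ is a bounded function of $\Delta$ alone that tends to zero at
infinity.
\end{lemma}

Finally, $d$ divides $\fl t$ exactly when $t/d$ lies in $[0,1/d)$ modulo
one. Selberg's trigonometric majorant and minorant of degree $H$ for this
interval have mean $1/d+O(1/H)$ and coefficients $O(1/d+1/H)$;
see~\cite[Chapter~1]{Mo}. Hence, for weights $w_n\ge0$ and integers
$H\ge d$,
\begin{equation}
\label{eq:ET}
\sum_{\substack{n\sim x\\ d\mid\fl{n^c}}}w_n-\frac1d\sum_{n\sim x}w_n
\ll\frac1H\sum_{n\sim x}w_n
+\frac1d\sum_{h=1}^H\Bigl|\sum_{n\sim x}w_n\e(hn^c/d)\Bigr|.
\end{equation}

\subsection{Reduction to bilinear sums}
This step serves both theorems. Fix $c>1$, $\vartheta>0$ and an integer
$R>c/\vartheta+\frac13$. Choose $\sigma\in(0,\vartheta)$ with
$R>c/\sigma+\frac13$, and put $D=x^\sigma$. Let $\Xi$ be the family of
fractions $h/d$ with $1\le d\le D$ and $1\le h\le d\cL^4$, listed with
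repetitions, so that $|\Xi|\lea D^2$.

Let $1\le U\le x^{1/3}$. For $N\ge\frac12$, $MN\asymp x$ and $|a_m|\le1$,
define
\begin{align*}
S_I(\xi)&=\sum_{n\sim N}\max_I\Bigl|\sum_{m\in I}\e(\xi m^cn^c)\Bigr|
&&(N\le U),\\
\SII(\xi)&=\sum_{n\sim N}\Bigl|\sum_{m\sim M}a_m\e(\xi m^cn^c)\Bigr|
&&(U\le N\le M),
\end{align*}
where $I$ runs over the subintervals of $(M,2M]$. In $\SII$ we set $a_m=0$
outside $(M,2M]$. Note that $M\gg x^{1/2}$ in both cases.

\begin{proposition}
\label{prop:reduce}
The bound~\eqref{eq:goal} holds provided that, uniformly for all such sums,
\begin{gather}
\label{eq:I}
S_I(\xi)\lea x^{1-\vartheta}\qquad(x^{-2\vartheta}\le\xi\le\cL^4),\\
\label{eq:II}
\sum_{\xi\in\Xi}\SII(\xi)^2\lea Dx^{2-\vartheta}.
\end{gather}
\end{proposition}

\begin{proof}
On integers greater than $U$, Vaughan's identity reads
$$
\Lambda=\mu_{\le U}*\log-(\mu_{\le U}*\Lambda_{\le U})*1
+(\mu_{>U}*1)*\Lambda_{>U},
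$$
where the subscripts restrict the support. Insert this into
$\sum_{n\sim x}\Lambda(n)\e(\xi n^c)$, and cut the two variables of each
term at the points $2^jU$, $j\in\mathbb Z$. All coefficients are $\lea1$.
A piece whose first variable is at most $U$ is $\lea S_I(\xi)$, by partial
summation. In every other piece both variables exceed $U$, as $U^3\le x$.
We call the longer one $m$, and remove the condition $mn\sim x$ by the
completion inequality
$$
\Bigl|\sum_{m\in I}z_m\Bigr|\le\int_0^1\min\{2M,\|\beta\|^{-1}\}
\Bigl|\sum_{m\sim M}z_m\e(\beta m)\Bigr|\,d\beta,
$$
whose kernel has integral $O(\cL)$. Thus~\eqref{eq:I}, \eqref{eq:II} and
Minkowski's inequality give
$$
\sum_{\xi\in\Xi}\Bigl|\sum_{n\sim x}\Lambda(n)\e(\xi n^c)\Bigr|^2
\lea Dx^{2-\vartheta}=x^{2-(\vartheta-\sigma)}.
$$
For $n\sim x$ give the integer $\fl{n^c}$ the weight $\Lambda(n)$, and let
$X\asymp x$ be the total weight. By~\eqref{eq:ET} with $H=\fl{d\cL^4}$ and
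Cauchy's inequality, the remainders in Lemma~\ref{lem:sieve} satisfy
\begin{equation}
\label{eq:level}
\sum_{d\le D}|r_d|\ll\frac x{\cL^3}
+\Bigl(\sum_{d\le D}\frac{\cL^4}d\Bigr)^{1/2}x^{1-(\vartheta-\sigma)/3}
\ll\frac x{\cL^3}.
\end{equation}

Now put $z=D^{1/4}$ and
$$
\varrho(a)=\frac43-\sum_{p\mid a,\ p<D}\Bigl(1-\frac{\log p}{\log D}\Bigr).
$$
Let $W$ be the sum of $\Lambda(n)\varrho(\fl{n^c})$ over those $n\sim x$ for
which $\fl{n^c}$ has no prime factor below $z$. Apply the lower bound of
Lemma~\ref{lem:sieve} with $\Delta=D$. For $z\le p<D$, apply the upper bound
to the weights $(w_{pa})_a$, with $X/p$ in place of $X$ and
$\Delta=D/p\le z^3$. An integer up to $D$ has at most four prime factors
$p\ge z$, so~\eqref{eq:level} controls all remainders, and
\begin{align*}
W&\ge\frac X{\log D}\Bigl(\frac83\log3
-\sum_{z\le p<D}\frac{2+\kappa(D/p)}p+o(1)\Bigr)\\
&=\frac X{\log D}\Bigl(\frac83\log3-2\log4+o(1)\Bigr)\gg\frac x\cL,
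\end{align*}
since $3^4>4^3$.

For $p<D$, use~\eqref{eq:ET} with $w_n=1$ and $d=H=p^2$, and
then~\eqref{eq:I} with $N=\frac12$. This shows that $p^2\mid\fl{n^c}$ for
$\lea xp^{-2}+x^{1-\vartheta}$ integers $n\sim x$. Discarding all such $n$
for $z\le p<D$, and also all composite $n$, changes $W$ by
$\lea x/z+Dx^{1-\vartheta}+x^{1/2}$, which is negligible. Each term of $W$
is $O(\cL)$, so there remain $\gg x/\cL^2$ primes $n\sim x$ for which
$a=\fl{n^c}$ has $\varrho(a)>0$. No prime below $D$ divides such an $a$
twice, and hence
$$
\Omega(a)-\frac{\log a}{\log D}
\le\sum_{p\mid a,\ p<D}\Bigl(1-\frac{\log p}{\log D}\Bigr)<\frac43.
$$
Therefore $\Omega(a)<c/\sigma+\frac43+o(1)<R+1$. Replacing $x$ by $x/2$
gives~\eqref{eq:goal}.
\end{proof}

\subsection{A spacing lemma}
One elementary count will be used on both sides of the double large sieve.

\begin{lemma}
\label{lem:spacing}
Fix $\alpha>0$. Let $K,N\ge1$, $\eta>0$ and $\max\{\eta,1/K\}\le\delta\le1$.
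The number of positive integers $k_1,k_2\le K$ and $n_1,n_2\sim N$ with
$$
n_2/n_1=1+O(\delta),\qquad k_1=k_2(n_2/n_1)^\alpha+O(\eta)
$$
is $\ll(KN+\delta\eta KN^2)\log^2(2KN)$.
\end{lemma}

\begin{proof}
First count the solutions with $k_2\sim L$, $\gcd(k_1,k_2)=u$ and
$\gcd(n_1,n_2)=v$. They are determined by the numbers $r=k_1/k_2$ and
$s=(n_2/n_1)^\alpha$, which lie within $O(\delta)$ of one and within
$O(\eta/L)$ of each other. Distinct values of $r$ differ by $\gg1/A$, and
distinct values of $s$ by $\gg1/B$, where $A=(L/u)^2$ and $B=(N/v)^2$.
Choosing the more widely spaced of the two numbers first, we get
$$
\ll\bigl(1+\delta\min\{A,B\}\bigr)\Bigl(1+\frac\eta L\max\{A,B\}\Bigr)
\le1+\sqrt{AB}+\frac\eta L(A+B+\delta AB)
$$
solutions. The sum of this over $u\le2L$ and $v\le2N$ is
$$
\ll LN\log^2(2KN)+\eta N^2+\delta\eta LN^2.
$$
Now sum over $L=K/2^j\ge\frac12$, $j\ge1$, and use $\delta K\ge1$.
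\end{proof}

\subsection{Bilinear sums: Type~I}
For the rest of this section, let $1<c<\frac43$ and
$$
\vartheta=\frac{7-4c}{20}\in\Bigl(\frac1{12},\frac3{20}\Bigr),
\qquad U=x^{2\vartheta}.
$$
By Proposition~\ref{prop:reduce}, Theorem~\ref{thm:small} will follow
from~\eqref{eq:I} and~\eqref{eq:II}.

Van der Corput's second derivative test~\cite[Theorem~2.2]{GK} bounds
$\sum_{m\in I}\e(f(m))$ by $O(M\lambda^{1/2}+\lambda^{-1/2})$ when
$f''\asymp\lambda$ on $(M,2M]$. With $\lambda=\xi x^cM^{-2}$ it gives
$$
S_I(\xi)\lea x^{2\vartheta+c/2}+x^{1+\vartheta-c/2}\ll x^{1-\vartheta},
$$
because $6\vartheta\le2-c$ and $4\vartheta\le c$. This is~\eqref{eq:I}.

\subsection{Bilinear sums: Type~II}
Put $Q=\fl{x^{2\vartheta}}$, so that $D^2\le Q\le N\le M$. If $z_m$ is
supported on $m\sim M$, then Cauchy's inequality, applied to
$Q\sum_mz_m=\sum_m\sum_{r=1}^Qz_{m+2r}$, gives
$$
\Bigl|\sum_mz_m\Bigr|^2\le\frac{4M}Q\sum_{|q|<Q}\Bigl(1-\frac{|q|}Q\Bigr)
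\sum_mz_{m+q}\overline{z_{m-q}}.
$$
Using Cauchy's inequality in $n$ and then this bound, we obtain
\begin{equation}
\label{eq:weyl}
\sum_{\xi\in\Xi}\SII(\xi)^2\lea\frac xQ\bigl(D^2x+|B|\bigr),
\end{equation}
where, for certain coefficients $|b_{m,q}|\le1$,
\begin{gather*}
B=\sum_{\xi\in\Xi}\sum_{n\sim N}\sum_{m\sim M}\sum_{1\le q<Q}
b_{m,q}\,\e\bigl(\xi n^c\,t(m,q)\bigr),\\
t(m,q)=(m+q)^c-(m-q)^c\ll QM^{c-1}.
\end{gather*}

Let $\delta=x^{1/4-3\vartheta}$; then $1/Q\le\delta\le1$. Divide the pairs
$(m,q)$ into $O(\cL/\delta)$ classes, in each of which $q/m$ varies by a
factor of at most $1+\delta$. Cauchy's inequality over the classes, and
Lemma~\ref{lem:dls} with $k=1$ for each class, give
\begin{equation}
\label{eq:B}
|B|^2\lea QM^{c-1}N^c\cdot\cN_1\cdot\delta^{-1}\cN_2.
\end{equation}
Here $\cN_1$ counts the solutions of
$|\xi_1n_1^c-\xi_2n_2^c|\le(QM^{c-1})^{-1}$, and $\cN_2$ counts the
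solutions of
\begin{equation}
\label{eq:t}
|t(m_1,q_1)-t(m_2,q_2)|\le N^{-c}
\end{equation}
in which $(m_1,q_1)$ and $(m_2,q_2)$ belong to a common class.

For $\cN_1$, write $\xi_i=h_i/d_i$. Multiplying by $d_1d_2/n_1^c$, we find
that
$$
h_1d_2=h_2d_1(n_2/n_1)^c+O(1/N).
$$
Apply Lemma~\ref{lem:spacing} with $(D^2\cL^4,1,1/N)$ in place of
$(K,\delta,\eta)$. Together with the divisor bound, it yields
\begin{equation}
\label{eq:N1}
\cN_1\lea D^2N.
\end{equation}

For $\cN_2$, write $t(m,q)=qm^{c-1}g(q/m)$, where
$$
g(u)=\frac{(1+u)^c-(1-u)^c}u.
$$
Near zero $g$ is analytic and even, with $g(0)=2c$, so $g'(u)\ll|u|$.
Within one class, the numbers $u_i=q_i/m_i\le Q/M=o(1)$ satisfy
$u_1/u_2=1+O(\delta)$, and hence $g(u_2)/g(u_1)=1+O(\delta Q^2M^{-2})$.
Dividing~\eqref{eq:t} by $m_1^{c-1}g(u_1)$, we get
$$
q_1=q_2(m_2/m_1)^{c-1}+O(\eta),\qquad\eta=Mx^{-c}+\delta Q^3M^{-2}.
$$
We have $\eta\le\delta$, since $QM\ll x$ and $Q^3\le x^{9/10}=o(M^2)$.
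Multiplying by $m_2/(m_1q_2)$ shows that
$(m_2/m_1)^c=u_1/u_2+O(\eta)$, so $m_2/m_1=1+O(\delta)$.
Lemma~\ref{lem:spacing} therefore applies and gives
$$
\delta^{-1}\cN_2\lea\delta^{-1}QM+\eta QM^2
=\delta^{-1}QM+QM^3x^{-c}+\delta Q^4.
$$
Our choice of $\vartheta$ makes $\delta^{-1}Q\asymp x^{3/2-c}$ and
$\delta Q^4\asymp x^{2-c}$. As $M\gg x^{1/2}$ and $QM\ll x$, it follows that
\begin{equation}
\label{eq:N2}
\delta^{-1}\cN_2\lea x^{1-c}M^2.
\end{equation}

Inserting~\eqref{eq:N1} and~\eqref{eq:N2} into~\eqref{eq:B} gives
$|B|^2\lea QD^2x^2$. The right side of~\eqref{eq:weyl} is thus
$\lea Dx^2Q^{-1/2}$. This proves~\eqref{eq:II}, and with it
Theorem~\ref{thm:small}.\qed

\section{Proof of Theorem~\ref{thm:large}}

\subsection{Preliminaries}
For integral $c$ the theorem is trivial, as $\Omega(p^c)=c$. So let
$c\ge\frac43$ be nonintegral, and put
$$
k=\fl{2c}+1\ge3,\qquad s=\frac{k(k+1)}2,\qquad
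\vartheta=\frac1{8s}\le\frac1{48},\qquad U=x^{1/4}.
$$
The least integer $R>c/\vartheta+\frac13$ satisfies
$$
R\le4c(2c+1)(2c+2)+\tfrac43\le16c^3+31c^2.
$$
Since $|\Xi|\lea D^2\le Dx^\vartheta$, Proposition~\ref{prop:reduce} reduces
the theorem to the bound
\begin{equation}
\label{eq:point}
S(\xi)\lea x^{1-\vartheta}\qquad(x^{-2\vartheta}\le\xi\le\cL^4),
\end{equation}
where $S$ is either $S_I$ or $\SII$.

We use Vinogradov's mean value theorem, as proved by Wooley~\cite{Wo} for
$k=3$ and by Bourgain, Demeter and Guth~\cite{BDG} for $k\ge4$: the system
\begin{equation}
\label{eq:vmvt}
r_1^j+\cdots+r_s^j=r_{s+1}^j+\cdots+r_{2s}^j\qquad(1\le j\le k)
\end{equation}
has $O_\eps(P^{s+\eps})$ solutions in positive integers $r_i\le P$.

\subsection{Bounds on polynomial sums}
The double large sieve turns this count into an estimate for any finite
family of weighted Weyl sums.

\begin{lemma}
\label{lem:aux}
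Let $|b_r|\le1$. For each $v$ in a set of $V$ indices, let
$$
W_v=\sum_{r=1}^Pb_r\,\e\bigl(\alpha_1(v)r+\cdots+\alpha_k(v)r^k\bigr)
$$
with real $\alpha_j(v)$. If $\cN$ counts the pairs $(v,v')$ with
$\|\alpha_k(v)-\alpha_k(v')\|\le P^{-k}$, then
$$
\sum_v|W_v|\ll_\eps VP^{1+\eps}(\cN/V^2)^{1/(2s)}.
$$
\end{lemma}

\begin{proof}
We may assume that $0\le\alpha_j(v)<1$. Write $|W_v|^s=\omega_vW_v^s$ with
$|\omega_v|=1$ and expand the power. Then $\sum_v|W_v|^s$ has the form in
Lemma~\ref{lem:dls}, with $x_j=\alpha_j(v)$ and $y_j=r_1^j+\cdots+r_s^j$.
Take $X_j=2$ and $Y_j=sP^j$. The $y_j$ are integers, so $\cN'$ is the number
of solutions of~\eqref{eq:vmvt}. Hence
$$
\Bigl(\sum_v|W_v|^s\Bigr)^2\ll\cN P^{s+\eps}P^{1+2+\cdots+k}
=\cN P^{2s+\eps},
$$
and H\"older's inequality finishes the proof.
\end{proof}

\subsection{Concluding the proof}
Put $T=\xi x^c$, and define $\rho>0$ by $T\rho^{k+1}=x^{-\vartheta}$. Then
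$x^{c-\vartheta}\le\rho^{-k-1}\le x^{c+\vartheta}\cL^4$. Since
$2c+1<k+1\le2c+2$, we have
$$
\frac{c-\vartheta}{k+1}\ge\frac27-\frac1{192}>\frac14+\vartheta
\qquad\text{and}\qquad\frac{c+\vartheta}{k+1}<\frac12.
$$
Thus $x^{1/4+\vartheta}\le\rho^{-1}\le M$, and so
\begin{equation}
\label{eq:P}
P=\fl{\rho M}\asymp\rho M,\qquad T\rho^k\ge x^{1/4},\qquad
NP\ll x^{1-\vartheta}.
\end{equation}

In the Type~I case put $a_m=1$ for all $m$. In either case, replacing $m$ by
$m+r$ with $1\le r\le P$ changes the inner sum of $S(\xi)$ by $O(P)$.
By Taylor's formula,
$$
\xi(m+r)^cn^c=\sum_{j=0}^k\alpha_jr^j+O(T\rho^{k+1}),\qquad
\alpha_j=\binom cj\xi m^{c-j}n^c.
$$
Averaging over $r$, we obtain
\begin{equation}
\label{eq:shift}
S(\xi)\le\frac1P\sum_{m\sim M}\sum_{n\sim N}
\Bigl|\sum_{r=1}^Pa_{m+r}\e(\alpha_1r+\cdots+\alpha_kr^k)\Bigr|
+O(x^{1-\vartheta}).
\end{equation}

For a Type~I sum, fix $n$ and let $v=m$. For a Type~II sum, fix $m$ and let
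$v=n$. In both cases the coefficients $b_r=a_{m+r}$ do not depend on $v$,
and $v$ runs over a dyadic interval with $V\gg x^{1/4}$ integers. As $c$ is
not an integer, $\alpha_k$ is a nonzero multiple of a fixed nonzero power of
$v$. Its size is $|\alpha_k|\asymp TM^{-k}$, which is $o(1)$ because $k>2c$
and $M\gg x^{1/2}$. Therefore
$$
\|\alpha_k(v)-\alpha_k(v')\|\asymp TM^{-k}|v-v'|/V,
$$
and by~\eqref{eq:P} the count in Lemma~\ref{lem:aux} is
$$
\cN\ll V\Bigl(1+\frac V{T\rho^k}\Bigr)\ll V^2x^{-1/4}.
$$
The lemma shows that the sum over $v$ in~\eqref{eq:shift} is
$\lea VPx^{-1/(8s)}=VPx^{-\vartheta}$. Summing over the other variable
gives~\eqref{eq:point}, and Theorem~\ref{thm:large} follows.\qed

\begin{thebibliography}{99}

\bibitem{BGS}
W.~D.~Banks, V.~Z.~Guo and I.~E.~Shparlinski,
\emph{Some arithmetic properties of numbers of the form $\fl{p^c}$},
arXiv:1508.03281.

\bibitem{BoIw}
E.~Bombieri and H.~Iwaniec,
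\emph{On the order of $\zeta(\frac12+it)$},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{13} (1986), 449--472.

\bibitem{BDG}
J.~Bourgain, C.~Demeter and L.~Guth,
\emph{Proof of the main conjecture in Vinogradov's mean value theorem for
degrees higher than three},
Ann. of Math. (2) \textbf{184} (2016), 633--682.

\bibitem{FoIw}
\'E.~Fouvry and H.~Iwaniec,
\emph{Exponential sums with monomials},
J. Number Theory \textbf{33} (1989), 311--333.

\bibitem{FrIw}
J.~Friedlander and H.~Iwaniec,
\emph{Opera de cribro}, Amer. Math. Soc., Providence, RI, 2010.

\bibitem{GK}
S.~W.~Graham and G.~Kolesnik,
\emph{Van der Corput's method of exponential sums},
Cambridge Univ. Press, Cambridge, 1991.

\bibitem{HB}
D.~R.~Heath-Brown,
\emph{A new $k$-th derivative estimate for exponential sums via Vinogradov's
mean value}, arXiv:1601.04493.

\bibitem{Li}
R.~Li,
\emph{On almost primes in Piatetski-Shapiro sequences}, arXiv:2505.09634.

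\bibitem{Mo}
H.~L.~Montgomery,
\emph{Ten lectures on the interface between analytic number theory and
harmonic analysis}, Amer. Math. Soc., Providence, RI, 1994.

\bibitem{Ri}
H.-E.~Richert,
\emph{Selberg's sieve with weights},
Mathematika \textbf{16} (1969), 1--22.

\bibitem{SaWu}
P.~Sargos and J.~Wu,
\emph{Multiple exponential sums with monomials and their applications in
number theory}, Acta Math. Hungar. \textbf{87} (2000), 333--354.

\bibitem{Wo}
T.~D.~Wooley,
\emph{The cubic case of the main conjecture in Vinogradov's mean value
theorem}, Adv. Math. \textbf{294} (2016), 532--561.

\bibitem{XLZ}
F.~Xue, J.~Li and M.~Zhang,
\emph{Almost primes of the form $[p^{1/\gamma}]$}, arXiv:2406.08262.

\end{thebibliography}

\end{document}
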